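\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\colim}{colim}

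\title{The Bloch-Levine-Rost-Schmid complex of a noetherian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachmann and Yakerson attach a cycle complex $C^*(X,M,q)$ to a strictly homotopy invariant sheaf $M$ and a smooth scheme $X$. They identify it with the homotopy coniveau tower $M^{(q)}(X)$ if the base field is perfect, $X$ is affine with trivial canonical bundle, and $M_{-q}$ is a homotopy module. We remove all of these assumptions. More generally, we prove the comparison on every noetherian scheme of finite dimension, for every homotopy invariant theory whose local cohomology at each point is concentrated in the codimension of that point. As an application, Milnor-Witt motivic cohomology is the cohomology of a cycle complex, with no sheafification. For the variant of the complex adapted to a closed subset, we show that the comparison holds on all smooth quasi-projective varieties and fails on a smooth complete threefold.
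\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}

Bloch's complex \cite{Blo86} describes the motivic cohomology of a smooth variety $X$ by algebraic cycles on $X\times\Delta^\bullet$. The description is global: every class is represented by a single cycle, and no sheafification is involved. Levine's homotopy coniveau tower \cite{Lev08} extends the construction to other cohomology theories, at the price of replacing groups of cycles by spectra.

For the cohomology of a strictly homotopy invariant sheaf, Bachmann and Yakerson \cite{BY20} found a way back from spectra to cycles. They show that their cycle complex models the tower on small enough open subsets of $X$, so that for a general $X$ one takes its hypercohomology. The purpose of this article is to prove that the complex itself is always a model.

\subsection*{Some recollections about the homotopy coniveau tower}

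Let $k$ be a field, $X$ a smooth $k$-scheme and $M$ an object of $\HI(k)$, the category of strictly homotopy invariant Nisnevich sheaves. A closed subset of $X\times\Delta^n$ is \emph{$q$-good} if its intersection with each face $X\times F$ has codimension $\ge q$ in $X\times F$. The spectrum $M^{(q)}(X)$ is the geometric realization of
\[ [n]\longmapsto \colim_{Z\ q\text{-good}} R\Gamma_Z(X\times\Delta^n,M). \]
The \emph{Bloch-Levine-Rost-Schmid complex} $C^*(X,M,q)$ agrees with the Gersten (or Rost-Schmid) complex of $M$ in degrees $\ge q$. In degree $q-n<q$ it is the group $\colim_Z H^q_Z(X\times\Delta^n,M)$ of $q$-good cycles with coefficients in $M$. There is a canonical map
\[ \alpha\colon C^*(X,M,q)\to M^{(q)}(X). \]
By \cite[Theorem 4.7]{BY20}, $\alpha$ is an equivalence if $k$ is perfect, $X$ is affine, $\omega_X$ is trivial and the contraction $M_{-q}$ is a homotopy module. The last condition is automatic for $q\ge3$, and for $q\ge2$ in characteristic zero \cite[Theorem 5.19]{BY20}. Transfers on contractions and their bearing on $\mathbb G_m$-stabilization have been studied further in \cite{Bac20,Fel20,ABH23}, and the functoriality of the tower over a base in \cite{DFJ23}. As far as we know, the conditions on $X$ have not been relaxed. Note that they exclude every projective variety of positive dimension.

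\subsection*{The comparison theorem}

Our main result says that all four conditions can be dropped.

\begin{theorem}[Simplified version; see Theorem \ref{thm:comparison}]\label{thm:intro-1}
Let $k$ be any field, $M\in\HI(k)$, $X$ any smooth $k$-scheme and $q\ge0$. Then
\[ \alpha\colon C^*(X,M,q)\to M^{(q)}(X) \]
is an equivalence.
\end{theorem}

It follows that $C^*(-,M,q)$ has localization sequences and satisfies Nisnevich descent (Corollary \ref{cor:localization}). In particular the hypercohomology in the definition of higher Chow-Witt groups \cite[Definition 4.3]{BY20} is superfluous.

\begin{corollary}[See Corollary \ref{cor:MW}]
Let $k$ be a perfect field of characteristic $\ne2$. For every smooth $k$-scheme $X$, every $q\ge0$ and every $i\in\Z$, Milnor-Witt motivic cohomology is given by
\[ H^{q+i}(X,\tilde\Z(q))\simeq h^i\bigl(C^*(X,\ul K^{MW}_q,q)\bigr). \]
\end{corollary}

Neither the base field nor smoothness plays a role in the proof. Let $X$ be a noetherian scheme of finite dimension and $E$ an $\A^1$-invariant Zariski sheaf of spectra on $\Sm_X$. Call $E$ \emph{pure} if its local cohomology at each point of codimension $p$ is concentrated in degree $p$. The source and target of $\alpha$ make sense for such $E$.

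\begin{theorem}[See Theorem \ref{thm:comparison}]\label{thm:intro-2}
For every noetherian scheme $X$ of finite dimension, every pure $E$ and every $q$, the map $C^*(X,E,q)\to E^{(q)}(X)$ is an equivalence.
\end{theorem}

As in \cite{BY20}, the theorem reduces to a moving lemma for the Gersten complex of $X\times\Delta^n$. Bachmann and Yakerson obtain this lemma by pushing cycles forward to an affine space, and this step is the source of their assumptions on $X$ and $M$. We leave $X$ fixed and contract $\Delta^n$ to a vertex, by a homotopy under which a given support stays good (Proposition \ref{prop:contraction}). This refines the method of general translations \cite{Blo86,Lev06,BY20}. General points need not exist over our base, so we replace the general parameters by high powers of the time variable, as in Nagata's proof of Noether normalization. Suslin's lemma on leading coefficients controls the homotopy at infinity. The resulting homotopy is defined over $\Z$, and no transfers are used, even if $X$ has finite residue fields.

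\subsection*{Complexes adapted to a closed subset}

To define pullbacks, one uses the variants $C^*(X,M,q)_W$ and $M^{(q)}(X)_W$, in which supports must also be in good position with respect to a closed subset $W\subset X$. They are compared in \cite[Proposition 4.14]{BY20}, under the same four conditions. This time some hypothesis on $X$ is needed.

\begin{theorem}[See Theorem \ref{thm:adapted} and Proposition \ref{prop:counterexample}]\label{thm:intro-3}
Let $k$ be any field, $M\in\HI(k)$, $q\ge0$ and $X$ a smooth quasi-projective $k$-scheme. Then $C^*(X,M,q)_W\to M^{(q)}(X)_W$ is an equivalence for every closed $W\subset X$. This fails for a smooth complete complex threefold, with $M=\ul K^M_2$, $q=1$ and $W$ a pair of points.
\end{theorem}

The positive part uses Chow's projecting cones \cite{Rob72}. We replace pushforward by Nisnevich excision, following Levine \cite{Lev06} and Gabber's proof of the effacement theorem \cite{CTHK97}. The closest result we know of is Schreieder's moving lemma \cite[Theorem 1.1]{Sch24}. It requires an action of algebraic cycles and a smooth projective compactification, so it does not apply here.

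\subsection*{Use of $\infty$-categories}

Sheaves of spectra, their colimits and their truncations are understood in the $\infty$-categorical sense. This matters for the construction of $\alpha$. The moving lemmas are statements about cohomology groups.

\subsection*{Notation and conventions}

Complexes are graded cohomologically, with cohomology groups $h^i$. We identify a complex with its Eilenberg-MacLane spectrum, so that $h^i=\pi_{-i}$.

Smooth schemes over a base $X$ are separated and of finite type over $X$; they form the category $\Sm_X$. The schemes $\A^n$, $\P^1$ and $\Delta^n$ are defined over $\Z$, and products with them are taken over $\Z$. The simplex $\Delta^n$ counts as one of its own faces.

For a presheaf of spectra $E$ and a closed subset $Z\subset Y$, we write $E_Z(Y)$ for the fiber of $E(Y)\to E(Y\setminus Z)$, and $E^i_Z(Y)=\pi_{-i}E_Z(Y)$. For $V\subset Y$ open we abbreviate $E_{Z\cap V}(V)$ to $E_Z(V)$. For a point $y$ we put $E_y(Y)=\colim_{V\ni y}E_{\bar y}(V)$. Cohomology of $M\in\HI(k)$ is Nisnevich cohomology.

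\section{The Gersten complex}\label{sec:gersten}

\subsection{Codimension functions}

\begin{definition}
A \emph{codimension function} on a noetherian scheme $X$ is a bounded function $c\colon X\to\Z$ such that $c(x')>c(x)$ whenever $x'\ne x$ lies in the closure of $x$.
\end{definition}

This is weaker than the usual notion, and does not force $X$ to be catenary. On any noetherian scheme of finite dimension we may take $c(x)=\dim\cO_{X,x}$. This is always our choice for smooth schemes over a field. The negative of a dimension function on such a scheme is another example.

Fix $(X,c)$. For $Y\in\Sm_X$ and $y\in Y$ with image $x\in X$, put
\begin{equation}\label{eq:codim}
c_Y(y)=c(x)+\dim\cO_{Y_x,y}=c(x)+n-\trdeg(\kappa(y)/\kappa(x)),
\end{equation}
where $n$ is the relative dimension of $Y$ at $y$. For a subset $Z\subset Y$, let $c_Y(Z)$ be the minimum of $c_Y$ on $Z$, with $c_Y(\emptyset)=\infty$. We omit the subscript when $Y$ is clear.

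\begin{lemma}\label{lem:codim}
Let $Y\in\Sm_X$.
\begin{enumerate}
\item $c_Y$ is a codimension function on $Y$.
\item If $f\colon Y'\to Y$ is smooth of relative dimension $m$, then $c_Y(f(y))\le c_{Y'}(y)\le c_Y(f(y))+m$ for all $y\in Y'$.
\item Let $Y'\subset Y$ be a closed subscheme which is smooth over $X$ and of relative codimension one. Let $Z\subset Y$ be closed, with no generic point in $Y'$. Then $c_{Y'}(Z\cap Y')\ge c_Y(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $y'\ne y$ lie in the closure of $y$, and let $x',x$ be their images in $X$. The dimension inequality \cite[Theorem 15.5]{Mat86} for $\bar y\to\bar x$ gives
\[ 1\le\dim\cO_{\bar y,y'}\le\dim\cO_{\bar x,x'}+\trdeg(\kappa(y)/\kappa(x))-\trdeg(\kappa(y')/\kappa(x')). \]
Since $\dim\cO_{\bar x,x'}\le c(x')-c(x)$, the right hand side is at most $c_Y(y')-c_Y(y)$.

(2) This follows from \eqref{eq:codim}, because $0\le\trdeg(\kappa(y)/\kappa(f(y)))\le m$.

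(3) A point $y\in Z\cap Y'$ is not generic in $Z$, so $c_Y(y)\ge c_Y(Z)+1$ by (1). By \eqref{eq:codim} we have $c_{Y'}(y)=c_Y(y)-1$.
\end{proof}

\subsection{Pure theories}

\begin{definition}\label{def:pure}
A \emph{pure theory} on $(X,c)$ is a Zariski sheaf of spectra $E$ on $\Sm_X$ such that, for all $Y\in\Sm_X$, the map $E(Y)\to E(Y\times\A^1)$ is an equivalence and
\[ E^i_y(Y)=0\qquad\text{for all } y\in Y \text{ and } i\ne c_Y(y). \]
\end{definition}

Let $E$ be pure and $Z\subset Y$ closed. Filter $E_Z(Y)$ by the spectra $F^pE_Z(Y)=\colim_{Z'}E_{Z'}(Y)$, where $Z'\subset Z$ runs through the closed subsets with $c(Z')\ge p$. The filtration is finite. The points of such a $Z'$ with $c_Y=p$ are generic in $Z'$, so by Zariski descent the $p$-th graded piece is the sum of the $E_y(Y)$ for $y\in Z$ with $c_Y(y)=p$. It is thus concentrated in cohomological degree $p$. Spectra with a finite filtration of this kind form a category equivalent to that of bounded complexes of abelian groups; this is the standard description of the heart of the Beilinson $t$-structure (see \cite{Ari21}). The complex corresponding to $E_Z(Y)$ is the \emph{Gersten complex}
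\[ C^p_Z(Y,E)=\bigoplus_{y\in Z,\ c_Y(y)=p}E^p_y(Y), \]
and we obtain natural equivalences
\begin{equation}\label{eq:gersten}
F^pE_Z(Y)\simeq C^{*\ge p}_Z(Y,E).
\end{equation}
For $Z=Y$ we write $C^*(Y,E)$. We will use two consequences of \eqref{eq:gersten}.
\begin{itemize}
\item[(P1)] $E^i_Z(Y)=0$ for $i<c(Z)$.
\item[(P2)] Every class in $E^i_Z(Y)$ comes from $E^i_{Z'}(Y)$ for some closed $Z'\subset Z$ with $c(Z')\ge i$.
\end{itemize}

\subsection{Strictly homotopy invariant sheaves}

\begin{lemma}\label{lem:HI-pure}
Let $k$ be a field, $M\in\HI(k)$ and $X\in\Sm_k$.
\begin{enumerate}
\item $R\Gamma(-,M)$ is a pure theory on $X$.
\item If $X$ is quasi-projective and $S$ is its semi-localization at finitely many points, then $H^j(S,M)=0$ for $j>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Bloch-Ogus-Gabber theorem applies to every homotopy invariant cohomology theory with Nisnevich excision; see \cite[\S5.1]{CTHK97} for infinite fields and \cite{Pan19} for arbitrary fields. It states that for $S$ as in (2) and every $j\in\Z$, the complex
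\[ 0\to H^j(S,M)\to\bigoplus_{y\in S^{(0)}}H^j_y(S,M)\to\bigoplus_{y\in S^{(1)}}H^{j+1}_y(S,M)\to\cdots \]
is exact. For $j\ne0$ the sum over $S^{(0)}$ vanishes, since fields have no higher Nisnevich cohomology. This gives (2). If $S$ is local with closed point $y$ of codimension $p>0$, then $H^{p+j}_y(S,M)$ is a quotient of the preceding term. So (1) follows by induction on $p$.
\end{proof}

We denote this theory by $M$ again. For $k$ perfect, $C^*(X,M)$ is the Rost-Schmid complex \cite[Corollary 5.44]{Mor12}.

\begin{example}\label{ex:pure}
Here are some further pure theories.
\begin{enumerate}
\item If $E$ is pure and $A\subset X$ is closed, then $E_A\colon Y\mapsto E_{Y\times_XA}(Y)$ is pure.
\item Purity is Zariski local on $X$. So if $M\in\HI(k)$ is a $\ul{GW}$-module and $\cL$ is a line bundle on $X\in\Sm_k$, then the twist $M(\cL)$ is pure.
\item Let $k$ be perfect, $M$ a homotopy module and $f\colon X\to\Spec k$ separated of finite type. The theory represented by $f^!M$ is pure for $c(x)=-\dim\bar x$. Indeed, locally on $X$ it is a shift of cohomology with support in $X$ on a smooth ambient scheme.
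\item Zariski cohomology of $\mathbb G_m$ is pure on every regular noetherian scheme of finite dimension.
\end{enumerate}
\end{example}

\subsection{Finite base fields}

The next lemma is not needed for Theorems \ref{thm:intro-1} and \ref{thm:intro-2}. It allows the usual passage from finite to infinite fields, although $M$ need not have transfers. For a finite field $k$ and an odd prime $\ell$, let $k_\ell$ be the union of the extensions of $k$ of $\ell$-power degree. Any $M\in\HI(k)$ extends by continuity to an object of $\HI(k_\ell)$.

\begin{lemma}\label{lem:galois}
Let $k$ be finite, $M\in\HI(k)$, $X\in\Sm_k$ and $Z\subset X$ closed and nowhere dense. Then
\[ H^i_Z(X,M)[1/\ell]\to H^i_{Z_{k_\ell}}(X_{k_\ell},M)[1/\ell] \]
is an isomorphism onto the Galois invariants. In particular, averaging gives a retraction which commutes with all Galois equivariant maps.
\end{lemma}
\begin{proof}
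It is enough to treat a finite extension $k'/k$ of degree $m=\ell^a$, with Galois group $G$. We work in the category of motivic $S^1$-spectra over $k$ with $\ell$ inverted. Let $T$ be the suspension spectrum of the pointed projective line, and $S=\Sigma^\infty_+\Spec k'$. The homotopy orbits $S_{hG}$ form a direct summand of $S$. Let $R$ be the cofiber of $T\wedge S_{hG}\to T$. We claim that $R=0$.

An embedding $\Spec k'\subset\A^1_k$ gives a collapse map $T\to T\wedge S$. Its composite with the projection to $T$ is $m_\epsilon=1+\frac{m-1}{2}h\in GW(k)=[T,T]$, where $h=1+\langle-1\rangle$; see \cite[proof of Lemma 2.9]{BY20}. Since $h^2=2h$, this element has the inverse $1-\frac{m-1}{2m}h$. So $T$ is a retract of $T\wedge S$, and $R$ lies in the thick subcategory generated by $T\wedge S$. On the other hand $R$ vanishes after base change to $k'$. By adjunction all maps from shifts of $T\wedge S$ to $R$ are zero. Hence $\id_R=0$.

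As $k$ is perfect, $Z$ has a stratification by smooth subschemes with trivial normal bundles. By homotopy purity \cite[\S3, Theorem 2.23]{MV99}, $X/(X\setminus Z)$ is therefore an iterated extension of $T$-suspensions. The claim shows that $X/(X\setminus Z)\wedge S_{hG}\to X/(X\setminus Z)$ is an equivalence. Mapping into shifts of $M[1/\ell]$ gives the result.
\end{proof}

\section{The $q$-good Gersten complex}\label{sec:moving}

\begin{definition}\label{def:good}
Let $q\in\Z$.
\begin{enumerate}
\item Let $(X,c)$ be a noetherian scheme with a codimension function. A subset $Z\subset X\times\Delta^n$ is \emph{$q$-good} if $c_{X\times F}(Z\cap(X\times F))\ge q$ for every face $F$ of $\Delta^n$. For a pure theory $E$ we put
\[ C^*_q(X\times\Delta^n,E)=\colim_Z C^*_Z(X\times\Delta^n,E), \]
where $Z$ runs through the $q$-good closed subsets.
\item Let $X$ be smooth over a field $k$. A \emph{family} on $X$ is a finite set $\cC$ of irreducible locally closed subsets which includes the components of $X$. A constructible subset $Z\subset X$ is \emph{$q$-good} for $\cC$ if $Z\cap W$ has codimension $\ge q$ in $W$ for all $W\in\cC$. For $M\in\HI(k)$ we put $C^*_{\cC,q}(X,M)=\colim_ZC^*_Z(X,M)$, with $Z$ closed and $q$-good.
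\end{enumerate}
\end{definition}

Part (2) is essentially \cite[Definition 3.1]{BY20}. In this section we show that both complexes have the same cohomology as the full Gersten complex in degrees above $q$.

\subsection{Moving in the simplex}

Throughout this subsection, $(X,c)$ is any noetherian scheme with a codimension function. We will prove the following.

\begin{theorem}\label{thm:simplex-moving}
Let $E$ be a pure theory on $X$, $n\ge0$ and $q\in\Z$. The inclusion
\[ C^*_q(X\times\Delta^n,E)\to C^*(X\times\Delta^n,E) \]
is surjective on $h^q$ and bijective on $h^i$ for $i>q$.
\end{theorem}

Fix a vertex $o$ of $\Delta^n$. Identify $\Delta^n$ with $\A^n$ by affine coordinates $y_1,\dots,y_n$ in which $o$ is the origin. All the geometry is contained in the next statement.

\begin{proposition}\label{prop:contraction}
Let $Z\subset X\times\Delta^n$ be closed and $q$-good, with $c(Z)\ge q+1$. There exist a morphism $\theta\colon\Delta^n\times\A^1\to\Delta^n$ over $\Z$ and a $q$-good closed subset $Z^+\subset X\times\Delta^n$ such that
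\[ \theta(y,0)=y,\qquad\theta(y,1)=o,\qquad(\id_X\times\theta)^{-1}(Z)\subset Z^+\times\A^1. \]
\end{proposition}
\begin{proof}
We may assume that $n\ge1$.

\emph{Step 1: a family of contractions.}
Order the monomials in $y_1,\dots,y_n$ lexicographically, with $y_n$ the most significant variable. Lemma \ref{lem:leading} below provides
\begin{itemize}
\item a closed subset $B\subset X$ with $c(B)\ge q+1$,
\item finitely many affine open subsets $X_\nu\subset X$ whose union contains $X\setminus B$, and
\item polynomials $P_\nu\in\cO(X_\nu)[y_1,\dots,y_n]$ which vanish on $Z$ and have leading coefficient $1$.
\end{itemize}
Choose an integer $w\ge3$ larger than all exponents occurring in the $P_\nu$. Let $v_0,\dots,v_n$ be the coordinates on $\A^{n+1}$, and define $\Theta\colon\A^n\times\A^{n+1}\to\A^n$ by
\[ \Theta_i(y,v)=(1-v_0)\bigl(y_i+v_0v_i+v_0^{\,w^i-1}\bigr),\qquad i=1,\dots,n. \]
Then $\Theta(y,v)=y$ where $v_0=0$, and $\Theta(y,v)=o$ where $v_0=1$.

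Let $G_0\subset\A^{n+1}$ be the open subscheme on which $v_0(1-v_0)$ is invertible. For a face $F$, the map $(y,v)\mapsto(y,v_0,\Theta(y,v))$ is an automorphism of $F\times G_0$. Hence $\Theta\colon F\times G_0\to\A^n$ is smooth. By Lemma \ref{lem:codim}(2), the preimage $Z_{F,0}\subset X\times F\times G_0$ of $Z$ satisfies $c(Z_{F,0})\ge q+1$.

\emph{Step 2: cutting down to a curve.}
Given integers $N_1,\dots,N_j\ge2$, let $G_j\subset G_0$ be the closed subscheme defined by
\[ v_0=v_1^{N_1},\quad v_1=v_2^{N_2},\quad\dots,\quad v_{j-1}=v_j^{N_j}. \]
It is an open subscheme of the affine space with coordinates $v_j,\dots,v_n$. So $G_j$ is smooth over $\Z$ and of relative codimension one in $G_{j-1}$. Put $Z_{F,j}=Z_{F,0}\cap(X\times F\times G_j)$. We will choose $N_1,\dots,N_n$ successively so that
\begin{equation}\label{eq:cut}
c_{X\times F\times G_j}(Z_{F,j})\ge q+1\qquad\text{for all faces }F.
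\end{equation}

Suppose that this has been achieved for $j-1$. Let $z$ be a generic point of one of the $Z_{F,j-1}$, and let $a,b\in\kappa(z)$ be the values of $v_{j-1}$ and $v_j$ at $z$. On $G_{j-1}$ the function $v_0$ is a power of $v_{j-1}$, so $a\notin\{0,1\}$. If $b$ is zero or a root of unity, then $b^{m!}\in\{0,1\}$ for all large $m$. Otherwise the powers of $b$ are pairwise distinct. In either case $a\ne b^{m!}$ for all large $m$.

There are only finitely many points $z$, so one $m\ge2$ works for all of them. Put $N_j=m!$. Then $X\times F\times G_j$ contains no generic point of $Z_{F,j-1}$, and \eqref{eq:cut} follows from Lemma \ref{lem:codim}(3).

Now let $e_n=1$ and $e_{j-1}=N_je_j$, so that $e_0>e_1>\dots>e_n$. Define
\[ \theta(y,s)=\Theta(y,s^{e_0},\dots,s^{e_n}). \]
Then $\theta(y,0)=y$ and $\theta(y,1)=o$. The coordinate $s=v_n$ identifies $G_n$ with the open subscheme of $\A^1$ on which $s^{e_0}(1-s^{e_0})$ is invertible. Let $\tilde Z=(\id_X\times\theta)^{-1}(Z)$, let $p\colon X\times\Delta^n\times\A^1\to X\times\Delta^n$ be the projection, and put
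\[ Z^+=p(\tilde Z)\cup(B\times\Delta^n). \]
Then $\tilde Z\subset Z^+\times\A^1$ by construction.

\emph{Step 3: $Z^+$ is closed.}
We have
\[ \theta_i(y,s)=(1-s^{e_0})\bigl(y_i+s^{e_0+e_i}+s^{e_0(w^i-1)}\bigr),\qquad e_0+e_i<2e_0\le e_0(w^i-1). \]
As a polynomial in $s$, $\theta_i$ therefore has leading term $-s^{e_0w^i}$. Substituting $\theta$ into the monomial $y_1^{m_1}\cdots y_n^{m_n}$ gives a polynomial of degree $e_0\sum_im_iw^i$ in $s$, with leading coefficient $\pm1$. For exponents $m_i<w$, these degrees are distinct and are ordered like the monomials. Thus $P_\nu(\theta(y,s))$ is monic in $s$ up to sign. It vanishes on $\tilde Z$, so $\tilde Z$ is finite over $X_\nu\times\Delta^n$. Hence $p(\tilde Z)$ is closed over $X\setminus B$, and $Z^+$ is closed.

\emph{Step 4: $Z^+$ is $q$-good.}
Let $Z_o\subset X$ be the restriction of $Z$ to the vertex $o$. Since $Z$ is $q$-good, $c(Z_o)\ge q$. So $Z_o\times\Delta^n$ and $B\times\Delta^n$ are $q$-good, by Lemma \ref{lem:codim}(2).

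Let $z\in\tilde Z$ with $p(z)\in X\times F$. If $s^{e_0}=0$ at $z$, then $p(z)\in Z$. If $s^{e_0}=1$ at $z$, then $p(z)\in Z_o\times\Delta^n$. In both cases $c_{X\times F}(p(z))\ge q$. In the remaining case $z\in Z_{F,n}$. Since $G_n$ has relative dimension one, \eqref{eq:cut} and Lemma \ref{lem:codim}(2) again give $c_{X\times F}(p(z))\ge q$.
\end{proof}

Step 1 relied on the following version of Suslin's lemma on the height of the ideal of leading coefficients (see \cite[Chapter III, \S3]{Lam06}). We prove it for codimension functions.

\begin{lemma}\label{lem:leading}
Let $Z\subset X\times\A^n$ be closed. There is a closed subset $B\subset X$ with $c(B)\ge c(Z)$ and the following property: $X\setminus B$ lies in a finite union of affine open subsets, over each of which $Z$ is annihilated by a polynomial with lexicographic leading coefficient $1$.
\end{lemma}
\begin{proof}
Passing to the closure of a subset does not change $c$. Using a finite affine cover, we may thus assume that $X=\Spec R$.

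For an ideal $I\subset R[y]$ in one variable, let $\lambda(I)\subset R$ be the ideal formed by $0$ and the leading coefficients of the nonzero elements of $I$. We claim that $c(V(\lambda(I)))\ge c(V(I))$. Let $B'\subset X$ be the fiber at infinity of the closure of $V(I)$ in $X\times\P^1$. By Lemma \ref{lem:codim}(3), $c(B')\ge c(V(I))$. Let $x\notin B'$, and choose $a\in R$ with $x\in\Spec R_a\subset X\setminus B'$. Over $R_a$ the scheme $V(I)$ is proper and affine, hence finite. So $IR_a[y]$ contains a monic polynomial, and $\lambda(I)$ contains a power of $a$. This shows that $V(\lambda(I))\subset B'$, proving the claim.

Start from the ideal of $Z$ and apply $\lambda$ to the variables $y_n,\dots,y_1$ in turn, using the claim over $X\times\A^{n-1},\dots,X$. We obtain an ideal $J\subset R$ with $c(V(J))\ge c(Z)$. Each nonzero element of $J$ is the lexicographic leading coefficient of a polynomial vanishing on $Z$. Take $B=V(J)$ and the open subsets $\Spec R_a$, for $a$ in a finite set of generators of $J$.
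\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplex-moving}]
Put $A^i_n=h^i(C^*_q(X\times\Delta^n,E))=\colim_ZE^i_Z(X\times\Delta^n)$. The projection $\pi\colon X\times\Delta^n\to X$ and the vertex $o$ induce maps $\pi^*\colon A^i_0\to A^i_n$ and $o^*\colon A^i_n\to A^i_0$ with $o^*\pi^*=\id$.

Let $i>q$ and $a\in A^i_n$. By (P2) we can represent $a$ by a class in $E^i_Z(X\times\Delta^n)$, where $Z$ is $q$-good and $c(Z)\ge q+1$. Choose $\theta$ and $Z^+$ as in Proposition \ref{prop:contraction}. We obtain a class
\[ \theta^*a\in E^i_{Z^+\times\A^1}(X\times\Delta^n\times\A^1). \]
Its restrictions to $s=0$ and $s=1$ agree in $E^i_{Z^+}(X\times\Delta^n)$, by homotopy invariance. They represent $a$ and $\pi^*o^*a$. Thus $\pi^*$ is bijective for $i>q$.

For $n=0$ the theorem is clear, because $C^*_q(X,E)=C^{*\ge q}(X,E)$. The general case now follows from $E^i(X)\simeq E^i(X\times\Delta^n)$.
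\end{proof}

\subsection{Moving in a quasi-projective variety}

This subsection is used only for the adapted complexes. Its result was proved in \cite[Theorem 3.12]{BY20} for $k$ perfect, $M$ a homotopy module and $X$ affine with trivial canonical bundle.

\begin{theorem}\label{thm:qp-moving}
Let $k$ be a field, $M\in\HI(k)$, $X\in\Sm_k$ quasi-projective, $\cC$ a family on $X$ and $q\ge0$. The inclusion $C^*_{\cC,q}(X,M)\to C^*(X,M)$ is surjective on $h^q$ and bijective on $h^i$ for $i>q$.
\end{theorem}

We improve supports one step at a time. Let $Z$ be closed and $r$-good. Call $z\in Z$ \emph{critical} if it is a point of codimension exactly $r$ in some $W\in\cC$. There are finitely many critical points, and a closed subset of $Z$ is $(r+1)$-good if and only if it contains none of them.

\begin{proposition}\label{prop:one-step}
In the situation of Theorem \ref{thm:qp-moving}, assume that $k$ is infinite. Let $r\ge0$, and let $Z\subset X$ be closed, $r$-good and of codimension $\ge r+1$. Then there are an $r$-good closed subset $Y\supset Z$ and an $(r+1)$-good closed subset $Z'$ such that
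\[ H^*_Z(X,M)\to H^*_Y(X\setminus Z',M) \]
is zero.
\end{proposition}
\begin{proof}
We omit $M$ from the notation and work over $k$. We may assume that $X$ is connected of dimension $d$ and that $Z\ne\emptyset$; thus $d\ge r+1$. Let $\bar X\subset\P^N$ be a projective closure of $X$, possibly singular, and $\bar Z$ the reduced closure of $Z$ in it. Let $\Sigma$ consist of the critical points and the generic points of $Z$.

We use the following standard dimension count. Let $P$ and $W$ be varieties with $P$ irreducible, and let $I\subset P\times W$ be constructible. If the fibers of $I$ over geometric points of $W$ have codimension $\ge e$ in $P$, then the fiber of $I$ over a general point of $P$ has dimension $\le\dim W-e$. Our parameter spaces $P$ are rational, so general $k$-points exist.

\emph{Step 1: a projection.}
Let $\varphi\colon\bar X\to\P^d$ be a general linear projection. It is finite, and the open subset $X_0\subset X$ on which it is \'etale contains $\Sigma$. Let $D\subset\bar X$ be the image under the first projection of
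\[ \{(x,z)\in\bar X\times\bar Z\mid x\ne z,\ \varphi(x)=\varphi(z)\}. \]
For distinct geometric points $x,z$, the condition $\varphi(x)=\varphi(z)$ has codimension $d$ in the space of projections. So for any given subvariety $W$ and general $\varphi$ we have
\[ \dim(D\cap W)\le\dim W+\dim Z-d\le\dim W-r-1. \]
We apply this to the members of $\cC$ and to the components of $Z$. It shows that $D\cap X$ is $(r+1)$-good and that $D\cap\Sigma=\emptyset$.

\emph{Step 2: excision.}
Put $T=\varphi(\bar Z)$, so that $\varphi^{-1}(T)=\bar Z\cup D$. Let $V\subset\P^d$ be the largest open subset such that $\bar Z_V=\bar Z\cap\varphi^{-1}(V)$ lies in $X_0$ and $\bar Z_V\to V$ is a closed immersion. Put $T_0=\P^d\setminus V\subset T$.

Let $z\in\Sigma$. The fiber of $\bar Z\to\P^d$ over $\varphi(z)$ has only one geometric point because $z\notin D$, and it is unramified because $z\in X_0$. By finiteness of $\varphi$ and Nakayama's lemma, $\varphi(z)\in V$. In particular $\bar Z_V$ is dense in $\bar Z$, and so $\dim T_0\le d-r-2$.

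The isomorphism $\bar Z_V\simeq T\cap V$ gives a section of the \'etale morphism $X_0\times_{\P^d}(T\cap V)\to T\cap V$. Hence $\bar Z_V$ is open in $\varphi^{-1}(T)$, and
\[ Z_1=\varphi^{-1}(T)\setminus\bar Z_V \]
is closed in $\bar X$. It contains $\varphi^{-1}(T_0)$. It is contained in $\bar Z\cup D$ and avoids $\Sigma$, so $Z_1\cap X$ is $(r+1)$-good. The map $\varphi\colon X\setminus Z_1\to V$ is \'etale along the preimage $\bar Z_V=Z\setminus Z_1$ of $T\cap V$, and maps this preimage isomorphically onto $T\cap V$. Nisnevich excision gives an isomorphism
\begin{equation}\label{eq:excision}
\varphi^*\colon H^*_T(V)\xrightarrow{\ \sim\ }H^*_Z(X\setminus Z_1).
\end{equation}

\emph{Step 3: a cone.}
Let $p\in\P^d\setminus T$ be a general rational point. Write $CT$ and $CT_0$ for the unions of the lines joining $p$ to $T$ and to $T_0$. A point $x\notin T$ lies in $CT$ only if $p$ lies on the cone over $T$ with vertex $x$, which has codimension $\ge r$. Hence $X\cap\varphi^{-1}(CT\setminus T)$ is $r$-good. In the same way $X\cap\varphi^{-1}(CT_0\setminus T_0)$ is $(r+1)$-good, and so is $X\cap\varphi^{-1}(p)$, since $d\ge r+1$.

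It follows that $Y=X\cap\varphi^{-1}(CT)$ is $r$-good, and that none of its critical points maps to $p$. Choose a hyperplane $L$ through $p$ which avoids the images of these critical points. Put
\[ T_1=CT_0\cup(CT\cap L),\qquad Z'=X\cap\bigl(Z_1\cup\varphi^{-1}(T_1)\bigr). \]
Then $Z'$ is closed and $(r+1)$-good.

\emph{Step 4: vanishing.}
By \eqref{eq:excision} it suffices to show that $H^*_T(V)\to H^*_{CT}(\P^d\setminus T_1)$ is zero. Projection from $p$ identifies $\P^d\setminus(L\cup CT_0)$ with $U\times\A^1$, for an open subset $U\subset\A^{d-1}$. Since $p\notin T$, the set $T'=T\cap(U\times\A^1)$ is finite over $U$. If $B\subset U$ is its image, then $CT\setminus T_1=B\times\A^1$. So our map factors through
\[ H^*_{T'}(U\times\A^1)\simeq H^*_{T'}(U\times\P^1)\to H^*_{B\times\P^1}(U\times\P^1)\to H^*_{B\times\A^1}(U\times\A^1). \]
A class in $H^*_{B\times\P^1}(U\times\P^1)$ which is supported on $T'$ restricts to zero at $\infty$. By homotopy invariance on $\P^1\setminus0$, it restricts to zero at $1$. By homotopy invariance on $\A^1$, it vanishes in the last group.
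\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qp-moving}]
Put $H^i_r=h^i(C^*_{\cC,r}(X,M))$, so that $H^i_0=H^i(X,M)$. There are exact sequences
\[ K^{i-1}_r\to H^i_{r+1}\to H^i_r\to K^i_r,\qquad K^i_r=\colim_{Z,Z''}H^i_Z(X\setminus Z'',M), \]
where $Z$ is closed and $r$-good, and $Z''$ is closed and $(r+1)$-good. Applying them for $r=0,\dots,q-1$, we reduce to showing that $K^i_r=0$ for $i>r$.

The group $K^i_0$ is the cohomology of the semi-localization of $X$ at the generic points of the members of $\cC$. It vanishes for $i>0$ by Lemma \ref{lem:HI-pure}(2). From now on let $r\ge1$.

Suppose that $k$ is infinite, and let $a\in H^i_Z(X\setminus Z'',M)$ with $i>r$. By (P2) we may assume that $Z\setminus Z''$ has codimension $\ge r+1$. Apply Proposition \ref{prop:one-step} to $X\setminus Z''$, with the restricted family, to obtain $Y$ and $Z'$. The sets $Y\cup Z''$ and $Z'\cup Z''$ are closed in $X$, and are $r$-good and $(r+1)$-good respectively. Hence $a$ vanishes in $K^i_r$.

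Suppose that $k$ is finite. Give $X_{k_\ell}$ the family of components of the $W_{k_\ell}$, for $W\in\cC$. The union of the finitely many Galois conjugates of a good closed subset is again good, so the subsets defined over $k$ are cofinal. As $r\ge1$, all supports are nowhere dense. By Lemma \ref{lem:galois}, $K^i_r[1/\ell]$ embeds into the corresponding group over $k_\ell$, which is zero. Taking $\ell=3$ and $\ell=5$ gives $K^i_r=0$.
\end{proof}

\section{The Bloch-Levine-Rost-Schmid complex}\label{sec:BLRS}

Let $E$ be a pure theory on $(X,c)$ and $q\in\Z$. Put
\[ P_n=\colim_{Z\ q\text{-good}}E_Z(X\times\Delta^n),\qquad A^i_n=\pi_{-i}P_n. \]
Good subsets are stable under pullback along the face and degeneracy maps. Hence $P_\bullet$ is a simplicial spectrum, and we write $E^{(q)}(X)=|P_\bullet|$ as in \cite{Lev08}. The following extends \cite[Definitions 4.1 and 4.13]{BY20} to our setting.

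\begin{definition}\label{def:BLRS}
The \emph{Bloch-Levine-Rost-Schmid complex} $C^*(X,E,q)$ is
\[ \cdots\to A^q_2\to A^q_1\to C^q(X,E)\to C^{q+1}(X,E)\to\cdots, \]
with $A^q_n$ in degree $q-n$. The differential on $A^q_n$ is the alternating sum of the face maps. For $n=1$ it is followed by the inclusion of $A^q_0=\ker(C^q(X,E)\to C^{q+1}(X,E))$.

Let $X$ be smooth over a field $k$, $M\in\HI(k)$ and $\cW$ a family on $X$. The \emph{adapted} versions $M^{(q)}(X)_\cW$ and $C^*(X,M,q)_\cW$ are defined in the same way, with two changes. Supports in $X\times\Delta^n$ must be $q$-good for the family of all $W\times F$, where $W\in\cW$ and $F$ is a face. In degrees $\ge q$ we use $C^*_{\cW,q}(X,M)$.
\end{definition}

For a closed subset $W\subset X$, the subscript $W$ refers to the family formed by the components of $W$ and of $X$.

\subsection{Comparison with the homotopy coniveau tower}

We first state the results and their consequences. The map $\alpha$ is constructed in Section \ref{subsec:proof}, where the two theorems are proved. It is natural in $E$ and for \'etale maps in $X$.

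\begin{theorem}\label{thm:comparison}
Let $(X,c)$ be a noetherian scheme with a codimension function, $E$ a pure theory on $X$ and $q\in\Z$. Then
\[ \alpha\colon C^*(X,E,q)\to E^{(q)}(X) \]
is an equivalence of spectra. In particular $C^*(X,M,q)\simeq M^{(q)}(X)$ for every field $k$, every $M\in\HI(k)$ and every $X\in\Sm_k$.
\end{theorem}

\begin{theorem}\label{thm:adapted}
Let $k$ be a field, $M\in\HI(k)$, $X\in\Sm_k$ quasi-projective, $\cW$ a family on $X$ and $q\ge0$. Then $\alpha\colon C^*(X,M,q)_\cW\to M^{(q)}(X)_\cW$ is an equivalence.
\end{theorem}

\begin{remark}
Homotopy invariance cannot be left out of Definition \ref{def:pure}. On an elliptic curve $X$, the theory $E=R\Gamma(-,\cO)$ satisfies the other conditions. We have $E^{(0)}(X)=0$, because the simplicial ring $\cO(\Delta^\bullet)$ is contractible. But $h^1(C^*(X,E,0))=H^1(X,\cO)\ne0$.
\end{remark}

For a closed subset $A\subset X$, put $C^*_A(X,M,q)=C^*(X,M_A,q)$, with $M_A$ as in Example \ref{ex:pure}(1). This is the subcomplex of $C^*(X,M,q)$ formed by the elements supported over $A$.

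\begin{corollary}\label{cor:localization}
Let $k$ be a field, $M\in\HI(k)$, $X\in\Sm_k$ and $q\ge0$. For every closed $A\subset X$,
\[ C^*_A(X,M,q)\to C^*(X,M,q)\to C^*(X\setminus A,M,q) \]
is a fiber sequence. The presheaf of complexes $C^*(-,M,q)$ satisfies descent on the small Nisnevich site of $X$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:comparison} identifies the sequence with $M_A^{(q)}(X)\to M^{(q)}(X)\to M^{(q)}(X\setminus A)$. For $k$ infinite, Levine's localization theorem \cite[Theorem 3.2.1]{Lev08} says that the latter is a fiber sequence. For $q=0$ this holds over any field, since $M^{(0)}(X)\simeq R\Gamma(X,M)$, and likewise with supports.

Let $k$ be finite and $q\ge1$. By Lemma \ref{lem:galois}, after inverting $\ell$ the total complex of the sequence is a retract of the corresponding complex over $k_\ell$. It is thus acyclic after inverting $3$ and after inverting $5$, hence acyclic.

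Finally, let $X'\to X$ be \'etale and an isomorphism over $A$. By excision, $C^*_A(X,M,q)\to C^*_A(X',M,q)$ is an isomorphism of complexes. So $C^*(-,M,q)$ takes elementary Nisnevich squares to homotopy cartesian squares.
\end{proof}

\begin{corollary}\label{cor:MW}
Let $k$ be a perfect field of characteristic $\ne2$, $X\in\Sm_k$, $q\ge0$ and $i\in\Z$. There is a canonical isomorphism
\[ H^{q+i}(X,\tilde\Z(q))\simeq h^i\bigl(C^*(X,\ul K^{MW}_q,q)\bigr). \]
\end{corollary}
\begin{proof}
By \cite[Corollary 4.10]{BY20}, the left hand side is the $i$-th Zariski hypercohomology group of $C^*(-,\ul K^{MW}_q,q)$ on $X$. Now apply Corollary \ref{cor:localization}.
\end{proof}

\subsection{The proof of comparison}\label{subsec:proof}

The reduction to the moving lemmas is that of \cite[proof of Proposition 4.14]{BY20}, which we rephrase using a pushout square. We treat the plain and the adapted case together, and use the notation $P_n$, $A^i_n$ in both.

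By (P1) we have $A^i_n=0$ for $i<q$. So $Q_n=\tau_{\ge-q}P_n$ is the group $A^q_n$, placed in cohomological degree $q$. Its realization $|Q_\bullet|$ is the complex $\cdots\to A^q_1\to A^q_0$, and $Q_0\to|Q_\bullet|$ is the inclusion of the last term. By \eqref{eq:gersten}, $P_0$ is the part of the Bloch-Levine-Rost-Schmid complex in degrees $\ge q$, and $Q_0\to P_0$ is the inclusion of the cycles of degree $q$. These maps of complexes are injective, so their homotopy pushout is their ordinary pushout. This pushout is the complex of Definition \ref{def:BLRS}. We define $\alpha$ to be the canonical map
\[ \alpha\colon P_0\amalg_{Q_0}|Q_\bullet|\to|P_\bullet|. \]
The source is also the realization of the semi-simplicial spectrum with $P_0$ in degree zero and $Q_n$ in degree $n>0$. So $\alpha$ agrees with the map of \cite{BY20}. Taking cofibers of $Q_0\to P_0$ and $|Q_\bullet|\to|P_\bullet|$, we find
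\begin{equation}\label{eq:cofiber}
\operatorname{cofib}(\alpha)\simeq\operatorname{cofib}\bigl(\tau_{<-q}P_0\to|\tau_{<-q}P_\bullet|\bigr).
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:comparison} and \ref{thm:adapted}]
Let $i>q$. Forgetting supports gives isomorphisms
\[ A^i_n\simeq E^i(X\times\Delta^n)\simeq E^i(X), \]
compatible with the simplicial structure. In the plain case this is Theorem \ref{thm:simplex-moving}. In the adapted case, where $E=M$, it is Theorem \ref{thm:qp-moving} for the quasi-projective scheme $X\times\Delta^n$ and the family of the $W\times F$. Hence the simplicial spectrum $\tau_{<-q}P_\bullet$ is constant, and \eqref{eq:cofiber} vanishes. The last sentence of Theorem \ref{thm:comparison} follows from Lemma \ref{lem:HI-pure}(1).
\end{proof}

\subsection{A counterexample}

We now show that quasi-projectivity cannot be omitted from Theorem \ref{thm:adapted}. Hironaka constructed a smooth complete threefold $X$ over $\mathbb C$ containing two smooth rational curves $C_1$, $C_2$ such that $C_1+C_2$ is numerically trivial \cite[Appendix B, Example 3.4.1]{Har77}. Choose closed points $x_j\in C_j$ and put $W=\{x_1,x_2\}$.

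\begin{proposition}\label{prop:counterexample}
For this $X$ and $W$, and for $M=\ul K^M_2$, the map $\alpha\colon C^*(X,M,1)_W\to M^{(1)}(X)_W$ is not an equivalence.
\end{proposition}
\begin{proof}
Suppose that it is. The Gersten complexes of $M$ vanish above degree $2$, so $A^i_n=0$ for $i>2$. By \eqref{eq:cofiber}, the simplicial abelian group $A^2_\bullet/A^2_0$ is then acyclic. Put
\[ B_n=\colim_ZH^1((X\times\Delta^n)\setminus Z,M), \]
with $Z$ running through the same closed subsets as in $A^i_n$. We have long exact sequences
\[ \cdots\to H^1(X\times\Delta^n,M)\to B_n\to A^2_n\to H^2(X\times\Delta^n,M)\to\cdots. \]
The sequence for $n=0$ is a retract of this one, and the displayed outer terms do not depend on $n$. Hence $B_\bullet/B_0\simeq A^2_\bullet/A^2_0$ is acyclic. So $B_0\to\pi_0(B_\bullet)$ is injective, which means that the two face maps $B_1\to B_0$ agree.

Let $\cL$ be a line bundle on $X$ of degree $e\ne0$ on $C_1$. For instance, take the line bundle of a prime divisor which meets $C_1$ without containing it. Let $t$ be the coordinate on $\Delta^1$ with vertices $0$ and $1$. The zero locus of $1+t$ is an allowed support, so the cup product $[\cL]\cdot\{1+t\}$ defines an element of $B_1$. Its two faces are $0$ and $b=[\cL]\cdot\{2\}$. Therefore $b\in H^1(X,M)$ vanishes on $X\setminus Z$, for some closed $Z$ disjoint from $W$.

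Let $Z_1$ be the union of the divisorial components of $Z$. Such a component $D$ contains neither $C_1$ nor $C_2$. So the numbers $D\cdot C_1$ and $D\cdot C_2$ are non-negative, and their sum is zero. Thus $Z_1$ is disjoint from $C_1$. By (P1), the map $H^1(X\setminus Z_1,M)\to H^1(X\setminus Z,M)$ is injective. Hence $b$ vanishes on $X\setminus Z_1$, and in particular on $C_1$. But under the isomorphism $H^1(\P^1_{\mathbb C},\ul K^M_2)\simeq\mathbb C^\times$, the class $b|_{C_1}$ corresponds to $2^{\pm e}\ne1$. This is a contradiction.
\end{proof}

\end{document}
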